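# A short proof of the Carro–Ombrosi theorem on products of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carro and Ombrosi proved restricted weak type estimates, with a different $A_{p_j}^{\mathcal R}$ weight on each factor, for products of operators that satisfy a Coifman–Fefferman inequality. We give a direct proof. We apply that inequality to one explicit weight and bound the resulting integral by a geometric series over Calderón–Zygmund cubes. No mixed weak type theorem and no Rubio de Francia iteration is used.

## 1. The theorem

Cubes in $\mathbb R^n$ have sides parallel to the axes. We write $\langle g\rangle_Q$ for the average of $g$ on $Q$, $\inf_Q$ for the essential infimum, and $M$ for the uncentered Hardy–Littlewood maximal operator. For $1\le q<\infty$ and a weight $u$, put
$$
\|f\|_{L^{q,1}(u)}=\int_0^\infty u(\{|f|>t\})^{1/q}\,dt,\qquad
[u]_{A_q^{\mathcal R}}=\sup_Q\sup_{E\subset Q}\frac{|E|}{|Q|}\Big(\frac{u(Q)}{u(E)}\Big)^{1/q}.
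$$
We write $u\in A_q^{\mathcal R}$ when the last quantity is finite. The class $\widehat A_{q,2}$ consists of the weights
$$
u=u_0\big((Mh_1)^{\alpha}(Mh_2)^{1-\alpha}\big)^{1-q},\qquad u_0\in A_1,\quad h_i\in L^1_{\rm loc},\quad 0\le\alpha\le1,
$$
with $[u]_{\widehat A_{q,2}}=\inf\,[u_0]_{A_1}^{1/q}$.

For an operator $T$, let $S_Tf=(M(|Tf|^{1/2}))^2$, so that $|Tf|\le S_Tf$ a.e. Following [CO], we say that $T$ satisfies **condition (C)** if there are $0<r<\infty$ and an increasing function $\varphi$ such that
$$
\int (S_Tf)^r w\le \varphi([w]_{A_\infty})\int (Mf)^r w\qquad (w\in A_\infty) \tag{C}
$$
whenever the left side is finite. Here $[w]_{A_\infty}$ is the Fujii–Wilson constant.

We consider all functions $f$ for which (C) is not vacuous, that is, for which its left side is finite for at least one $w\in A_\infty$. Call these *admissible*. This convention is implicit in [CO] and cannot be dropped, since $Tf\equiv1$ satisfies (C) vacuously.

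Every $f$ with $Tf\in L^t$ for some $\max(r,1)<t<\infty$ is admissible: use Hölder's inequality and $w=(1+|x|)^{-\theta n}$ with $\theta<1$ close to $1$. For Calderón–Zygmund operators this covers all bounded, compactly supported $f$.

**Theorem.** *Let $T_1,\dots,T_m$ satisfy (C), let $1\le p_j<\infty$, and let $1/p=\sum_j1/p_j$. There is a function $\Phi$, increasing in each variable, such that for all $w_j\in A_{p_j}^{\mathcal R}$ and all admissible $f_j\in L^{p_j,1}(w_j)$,*
$$
\Big\|\prod_{j=1}^m T_jf_j\Big\|_{L^{p,\infty}(\nu)}
\le \Phi\big([w_1]_{A_{p_1}^{\mathcal R}},\dots,[w_m]_{A_{p_m}^{\mathcal R}}\big)\prod_{j=1}^m\|f_j\|_{L^{p_j,1}(w_j)},
\qquad \nu=\prod_{j=1}^m w_j^{p/p_j}.
$$
*If $w_j\in\widehat A_{p_j,2}$, the constant is bounded by an increasing function of the numbers $[w_j]_{\widehat A_{p_j,2}}$.*

The case $m=2$ contains both assertions of the main theorem of Carro and Ombrosi [CO, Theorem 1.6]. They also note the extension to $m$ factors.

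### Previous results

Hölder's inequality with a change of weights fails in weak Lebesgue spaces [CR], so the theorem does not follow from bounds for the separate factors. For $T_j=M$, it was proved by Lerner, Ombrosi, Pérez, Torres and Trujillo-González [LOPTT] when all $p_j=1$, and by Pérez and Roure-Perdices [PR] in general. Related bounds for product operators are obtained by extrapolation in [R2]. The theorem under condition (C), which includes the product of two Hilbert transforms, is due to [CO]. I know of no other proof in this generality.

The proof in [CO] reduces the theorem to a mixed weak type (Sawyer) inequality, which it derives from two substantial results.

1. A transference theorem for mixed weak norms [CO, Theorem 1.4]. Its proof uses factorization of $A_\infty$ weights and a Rubio de Francia iteration on Lorentz spaces. The iteration relies on uniform Lorentz space bounds from [CMP2] for an auxiliary maximal operator.
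2. The Sawyer inequality for $M$ on Lorentz spaces [PR]. This rests in turn on a Sawyer inequality for weighted dyadic maximal operators, taken from [CMP2].

The quantitative assertion then requires a separate analysis of the iteration.

### What is new

The contribution is the proof of the Proposition in Section 3.

- The first result is replaced by the pointwise inequality (5) and the explicit weight (4).
- The second is replaced by the observation (7): a certain number attached to the Calderón–Zygmund cubes at least doubles from each level to the next.
- The constant is controlled by the $A_{p_j}^{\mathcal R}$ characteristics with no further work. In [CO], control is stated only for $\widehat A_{p_j,2}$ weights.

The remaining ideas are known. The final Hölder argument comes from [LOPTT] and is also used in [PR, CO]. Sorting cubes by the size of an auxiliary quantity is familiar in this subject [LOP, CRR]. Building weights from powers of maximal functions goes back to García-Cuerva [GC]. Lemmas 2 and 3 below are known results on which [CO] also relies. We prove them in Section 4, so that only the textbook facts (A), (B), (D) are assumed.

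## 2. Standard facts

Membership in a class of weights is always meant quantitatively. The constants and auxiliary exponents in each conclusion depend only on $n$, on the given exponents, on $\varphi$, and on upper bounds for the constants in the hypotheses. The same applies to $\lesssim$.

**(A) The class $A_\infty$** ([G, §7.3], [HP]). Let $\Gamma_Q(w)=\exp\langle\log w\rangle_Q$, which is multiplicative in $w$. A weight belongs to $A_\infty=\bigcup_bA_b$ if and only if
$$
[w]_\infty:=\sup_Q\frac{\langle w\rangle_Q}{\Gamma_Q(w)}<\infty .
$$
One has $[w]_{A_\infty}\le c_n[w]_\infty\le c_n[w]_{A_b}$. Such a weight is doubling and satisfies a reverse Hölder inequality $\langle w^\rho\rangle_Q^{1/\rho}\lesssim\langle w\rangle_Q$ for some $\rho>1$.

We have $A_q^{\mathcal R}\subset A_\infty$. Indeed, by definition the set $\{x\in Q:u(x)<e^{-y}\langle u\rangle_Q\}$ has measure at most $[u]_{A_q^{\mathcal R}}e^{-y/q}|Q|$. Integrating over $y>0$ gives $\log[u]_\infty\le q[u]_{A_q^{\mathcal R}}$.

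**(B) The maximal theorem.** Let $w$ be a doubling weight and $M_w$ the maximal operator for the measure $w\,dx$. With respect to this measure, $M_w$ is of weak type $(1,1)$ and bounded on $L^t$ for $t>1$.

Suppose $0<M_wh<\infty$ a.e. On a cube $Q$ we have $M_wh\le M_w(h\chi_{3Q})+C\inf_QM_wh$, so the weak type bound gives
$$
w\big(\{x\in Q:M_wh(x)>t\inf_QM_wh\}\big)\lesssim w(Q)/t\qquad(t>0). \tag{1}
$$
Write $H\in A_1(w)$ if $\int_QHw\lesssim w(Q)\inf_QH$ for all $Q$. Integrating (1) gives the Coifman–Rochberg theorem [CoR]: $(M_wh)^\theta\in A_1(w)$ for $0<\theta<1$.

**(D) The Calderón–Zygmund covering.** Suppose the averages of $|f|$ over the ancestors of each dyadic cube tend to $0$. Let $\mathcal Q_k$ be the family of maximal dyadic cubes with $\langle|f|\rangle_Q>2^k$. Then, up to a null set,
$$
\{Mf>4^n2^k\}\subset\bigcup_{Q\in\mathcal Q_k}3Q. \tag{2}
$$

**Powers of $A_1$ weights.** Let $\mathcal P$ be the class of functions $V$, with $0<V<\infty$ a.e., such that $V^\delta\in A_1$ for some $0<\delta\le1$. By Jensen's inequality, $\delta$ may be decreased. The class is closed under positive powers, under sums, and under products (use Cauchy–Schwarz and halve $\delta$). Multiplying $V$ by a positive number does not change its constants. By (B), the functions $Mf$ and $S_Tf$ lie in $\mathcal P$, with dimensional constants, whenever they are positive and finite a.e.

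**Lemma 1.** *Let $w\in A_\infty$ and $V\in\mathcal P$.*

*(a) $V^\varepsilon\in A_1(w)$ for some $\varepsilon>0$.*

*(b) If $H\in A_1(w)$, then $wH\in A_\infty$.*

*(c) $w/V\in A_\infty$.*

*Proof.* (a) Take $\varepsilon=\delta/\rho'$. Then
$$
\langle wV^\varepsilon\rangle_Q\le\langle w^\rho\rangle_Q^{1/\rho}\langle V^\delta\rangle_Q^{1/\rho'}\lesssim\langle w\rangle_Q\inf_QV^\varepsilon .
$$

(b) We have $\langle wH\rangle_Q\lesssim\langle w\rangle_Q\inf_QH\lesssim\Gamma_Q(wH)$.

(c) By Jensen's inequality, $\Gamma_Q(V)\le\langle V^\delta\rangle_Q^{1/\delta}\lesssim\inf_QV$. Hence $\langle w/V\rangle_Q\le\langle w\rangle_Q/\inf_QV\lesssim\Gamma_Q(w/V)$. ∎

The next lemma is the familiar fact that the exponent in a Coifman–Fefferman inequality is irrelevant [CMP1].

**Lemma 2.** *Let $T$ satisfy (C), let $f$ be admissible, and suppose $0<Mf<\infty$ a.e. Then $\int(S_Tf)^sw\lesssim\int(Mf)^sw$ for all $0<s<\infty$ and all $w\in A_\infty$.*

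The last lemma [CGS, R1] is needed only for the final sentence of the Theorem.

**Lemma 3.** $[u]_{A_q^{\mathcal R}}\le C_{n,q}[u]_{\widehat A_{q,2}}$.

## 3. The proof

**Proposition.** *Let $T$ satisfy (C), and let $1\le q<\infty$, $u\in A_q^{\mathcal R}$ and $V\in\mathcal P$. For every admissible $f\in L^{q,1}(u)$,*
$$
\int_{\{V\,S_Tf>1\}}uV^{-q}\lesssim\|f\|_{L^{q,1}(u)}^q .
$$

*Proof.* Write $F=S_Tf$ and $G=Mf$. If $f=0$, then $F=0$ by (C), so assume $f\ne0$. The definition of $A_q^{\mathcal R}$, applied to the sets $Q\cap\{|f|>t\}$, gives
$$
\langle|f|\rangle_Q\,u(Q)^{1/q}\le[u]_{A_q^{\mathcal R}}\int_0^\infty u(Q\cap\{|f|>t\})^{1/q}\,dt .
$$
By Minkowski's inequality in $\ell^q$, every family $\mathcal F$ of pairwise disjoint cubes therefore satisfies
$$
\sum_{Q\in\mathcal F}\langle|f|\rangle_Q^q\,u(Q)\le[u]_{A_q^{\mathcal R}}^q\|f\|_{L^{q,1}(u)}^q. \tag{3}
$$
Since $u$ is doubling, the $u$-measures of the ancestors of a dyadic cube grow geometrically. So (3) shows that (D) applies to $f$. By (2) and (3), $u(\{G>4^n2^k\})\to0$ as $k\to\infty$. Thus $0<G<\infty$ a.e., and $G\in\mathcal P$.

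**Step 1: one weight.** Choose $\varepsilon>0$ with $V^\varepsilon\in A_1(u)$, by Lemma 1(a). Put
$$
s=q+\varepsilon,\qquad W=\frac{uV^\varepsilon}{(1+GV)^s}. \tag{4}
$$
The numerator is in $A_\infty$ by Lemma 1(b), and the denominator is in $\mathcal P$. Hence $W\in A_\infty$ by Lemma 1(c). Clearly
$$
\chi_{\{FV>1\}}\le\frac{FV+GV}{1+GV}. \tag{5}
$$
Raise (5) to the power $s$, integrate against $uV^{-q}$, and apply Lemma 2:
$$
\int_{\{FV>1\}}uV^{-q}\le\int(F+G)^sW\lesssim\int G^sW .
$$

**Step 2: one geometric series.** For $k\in\mathbb Z$ and $Q\in\mathcal Q_k$, put
$$
E_k=\{4^n2^k<G\le4^n2^{k+1}\},\qquad \tau=\tau(k,Q)=2^k\inf_{3Q}V\in(0,\infty).
$$
Almost everywhere on $E_k\cap3Q$ we have $G\lesssim2^k$ and $GV\ge\tau$. Since $V^\varepsilon\in A_1(u)$ and $u$ is doubling, $\int_{3Q}uV^\varepsilon\lesssim(2^{-k}\tau)^\varepsilon u(Q)$. Using also $2^k<\langle|f|\rangle_Q$, we get
$$
\int_{E_k\cap3Q}G^sW\lesssim\frac{2^{ks}}{(1+\tau)^s}\int_{3Q}uV^\varepsilon
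\lesssim\frac{\tau^\varepsilon}{(1+\tau)^{q+\varepsilon}}\,\langle|f|\rangle_Q^q\,u(Q). \tag{6}
$$

Suppose $(k,Q)$ and $(k',Q')$ are distinct pairs with $k\le k'$ and $Q\cap Q'\neq\emptyset$. By maximality, $k<k'$ and $Q'\subseteq Q$. Then $3Q'\subseteq3Q$, so
$$
\tau(k',Q')\ge2\,\tau(k,Q). \tag{7}
$$
Consequently, for each $l\in\mathbb Z$, *the pairs with $2^l\le\tau(k,Q)<2^{l+1}$ have pairwise disjoint cubes.*

By (2), the sets $E_k\cap3Q$ cover almost all of $\mathbb R^n$. Sum (6) over all pairs, applying (3) once for each $l$:
$$
\int G^sW\lesssim\sum_{l\in\mathbb Z}\frac{2^{l\varepsilon}}{(1+2^l)^{q+\varepsilon}}\,\|f\|_{L^{q,1}(u)}^q\lesssim\|f\|_{L^{q,1}(u)}^q .\qquad∎
$$

**Proof of the Theorem.** Let $F_j=S_{T_j}f_j$ and $\Pi=\prod_jF_j$, so that $|\prod_jT_jf_j|\le\Pi$ a.e. Each $F_j$ is finite a.e. by admissibility. We may assume that no $T_jf_j$ is the zero function. Then every $F_j$ is positive and lies in $\mathcal P$.

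Fix $\lambda>0$ and put $V_j=\lambda^{-1}\prod_{i\ne j}F_i$. Then $V_j\in\mathcal P$, with constants depending only on $n$ and $m$. On the set $\Omega_\lambda=\{\lambda<\Pi\le2\lambda\}$ we have
$$
F_jV_j>1\quad\text{for all } j,\qquad \lambda\prod_jV_j=(\Pi/\lambda)^{m-1}\le2^{m-1}.
$$
Hölder's inequality and the Proposition give
$$
\lambda^p\nu(\Omega_\lambda)\lesssim\int_{\Omega_\lambda}\prod_j\big(w_jV_j^{-p_j}\big)^{p/p_j}
\le\prod_j\Big(\int_{\{F_jV_j>1\}}w_jV_j^{-p_j}\Big)^{p/p_j}
\lesssim\prod_j\|f_j\|_{L^{p_j,1}(w_j)}^p .
$$
Up to a null set, $\{\Pi>\lambda\}=\bigcup_{k\ge0}\Omega_{2^k\lambda}$. Since $\sum_{k\ge0}2^{-kp}<\infty$, the same bound holds for $\lambda^p\nu(\{\Pi>\lambda\})$. This is the required estimate.

The weights entered the constants only through upper bounds for the $[w_j]_{A_{p_j}^{\mathcal R}}$. So the best constant $\Phi(K_1,\dots,K_m)$ valid for all weights with $[w_j]_{A_{p_j}^{\mathcal R}}\le K_j$ is finite, and it is increasing in each $K_j$. The assertion for $\widehat A_{p_j,2}$ follows from Lemma 3. ∎

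## 4. Proofs of the two known lemmas

**Proof of Lemma 2.** Write $F=S_Tf$ and $G=Mf\in\mathcal P$.

*The case $s=r$.* It suffices to show that $\int G^rw<\infty$ implies $\int F^rw<\infty$, because (C) then applies to $w$ itself. Take $w_0\in A_\infty$ with $\int F^rw_0<\infty$, and take $b>1$ with $w,w_0\in A_b$. The weights $w_N=\min(w,Nw_0)$ satisfy $w_N^{1-b'}\le w^{1-b'}+(Nw_0)^{1-b'}$, and hence
$$
[w_N]_{A_b}^{b'-1}\le[w]_{A_b}^{b'-1}+[w_0]_{A_b}^{b'-1}.
$$
Since $\int F^rw_N<\infty$, (C) bounds this integral by $C\int G^rw$ with $C$ independent of $N$. Monotone convergence gives $\int F^rw<\infty$.

*The case $s<r$.* We have $F^s\le G^s+F^rG^{s-r}$. Integrate against $w$ and apply the first case to the weight $wG^{s-r}$, which is in $A_\infty$ by Lemma 1(c).

*The case $s>r$.* Let $t=(s/r)'$ and $a=\sqrt t$. Given $h\ge0$ with $\|h\|_{L^t(w)}=1$, put $H=(M_w(h^a))^{1/a}$. Then $h\le H$ a.e. By (B), $\|H\|_{L^t(w)}\lesssim1$ and $H\in A_1(w)$. So $wH\in A_\infty$ by Lemma 1(b), and the first case gives
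$$
\int F^rhw\le\int F^rHw\lesssim\int G^rHw\lesssim\|G\|_{L^s(w)}^r .
$$
Take the supremum over $h$. ∎

**Proof of Lemma 3.** Write $u=u_0H^{1-q}$ with $H=(Mh_1)^\alpha(Mh_2)^{1-\alpha}$. Fix $E\subset Q$ with $|E|>0$, and put
$$
\mu=(\inf_QMh_1)^\alpha(\inf_QMh_2)^{1-\alpha},\qquad t=c_n|Q|/|E|.
$$
We have $H\ge\mu$ a.e. on $Q$. If $c_n$ is large enough, (1) for Lebesgue measure shows that $H\le t\mu$ on at least half of $E$. Hence
$$
u(Q)\le\mu^{1-q}[u_0]_{A_1}|Q|\inf_Qu_0,\qquad u(E)\ge\tfrac12(t\mu)^{1-q}|E|\inf_Qu_0 .
$$
Dividing gives $u(Q)/u(E)\le2c_n^{q-1}[u_0]_{A_1}(|Q|/|E|)^q$. Take the infimum over all representations of $u$. ∎
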